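\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\II}{\mathcal I}
\newcommand{\g}{\mathfrak g}
\newcommand{\z}{\mathfrak z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Lie}{\operatorname{Lie}}

\begin{document}

\title[A Helly Theorem for Flats Meeting Balls]{A Helly Theorem for Flats Meeting Balls in Symmetric Spaces and Bruhat--Tits Buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
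Let $X$ be a symmetric space of noncompact type, or the Bruhat--Tits building of a semisimple $p$-adic group, of rank $m$. Consider any family of balls in $X$, with unrelated radii $r_i\ge1$. We prove that if every $m+2$ of them are met by a maximal flat, then one maximal flat meets them all after the radii are multiplied by a constant depending only on $X$. This contains the Helly theorems of Klyachko and Tsvelikhovskiy for flags and parabolic subgroups as a limiting case, and $m+2$ is optimal whenever it is optimal there. It follows that a family of norms on $\R^n$ has a common unconditional basis, with polynomial control of each constant, as soon as every $n+1$ of the norms do. For linear control, the number of norms to be tested has order $n^2$.
\end{abstract}

\maketitle

\section{Introduction}

A family of flags in an $n$-dimensional vector space is adapted to one basis as soon as any $n+1$ of its members are. This is the Helly-type theorem of Klyachko \cite[Theorem~6.1.2]{Kl}, which underlies the splitting of toric vector bundles of small rank on projective space. Huang and Kaveh \cite{HK} introduced the corresponding Helly number $h(G)$ of a reductive group, and Tsvelikhovskiy bounded it by the rank.

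\begin{theorem}[{\cite[Theorem~3.5]{Ts}}]
\label{thm:source}
Let $G$ be a connected complex reductive group of semisimple rank $m$. If any $m+2$ members of a finite family of parabolic subgroups share a maximal torus, then so does the family.
\end{theorem}

Kashyap, Kaveh, Manon and Tsvelikhovskiy \cite{KKMT} then proved the analogue for simplices and apartments in the Bruhat--Tits building of $\mathrm{GL}_n$. These results concern exact incidence. We show that the same number $m+2$ governs a metric problem, in which each member of the family has its own tolerance.

\subsection*{Flats Meeting Balls}

Let $\K$ be a local field of characteristic zero and $G$ a connected semisimple $\K$-group of $\K$-rank $m\ge1$. Let $X$ be its symmetric space if $\K$ is archimedean, and its Bruhat--Tits building otherwise. By a \emph{flat} we always mean a maximal flat, or an apartment. Flats correspond to maximal split tori, and proper parabolic subgroups are simplices at infinity. Theorem~\ref{thm:source} is thus a statement about the boundary of $X$. Our main result concerns the interior.

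\begin{theorem}[See Theorem~\ref{thm:algebraic}]
\label{thm:main}
There is a constant $C=C(X)$ with the following property. Let $\{B(p_i,r_i)\}_{i\in I}$ be any family of closed balls in $X$ with $r_i\ge1$. If each subfamily of at most $m+2$ balls is met by a flat, then some flat meets all the balls $B(p_i,Cr_i)$.
\end{theorem}

The family may be infinite, the balls may overlap, and the radii need not be comparable. For equal radii we obtain a test for closeness to a flat: a subset of $X$ lies within distance $Cr$ of a flat if any $m+2$ of its points lie within distance $r$ of one.

In a symmetric space, the question for points has a different and much simpler answer. If any three points of a set lie on a flat, then their logarithms at one of the points commute pairwise, so the whole set lies on a flat. The rank enters only when errors are allowed.

\subsection*{Optimality}

Theorem~\ref{thm:main} implies Theorem~\ref{thm:source}, together with a polynomial bound on the common torus (Corollary~\ref{cor:parabolics}). Hence $m+2$ cannot be replaced by a number smaller than $h(G)$. By \cite[Corollary~4.5]{Ts}, it is optimal for complex groups of types $A$, $B$, $C$, $G_2$, $F_4$, $E_7$ and $E_8$. In types $D$ and $E_6$ it is within one of the optimum, and we do not close this gap. Our proof does not give an explicit value of $C$.

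\subsection*{Norms and Unconditional Bases}

For a basis $\mathcal B$ of $\K^n$ and a norm $N$, let $\kappa(\mathcal B,N)$ be the largest operator norm of the $n$ coordinate projections. Up to a factor depending on $n$, this is the unconditional constant of $\mathcal B$.

\begin{theorem}[See Section~\ref{sec:norms}]
\label{thm:norms}
Let $N_i$, $i\in I$, be norms on $\K^n$, and let $t_i\ge2$. Say that the family is \emph{$h$-consistent} if any $h$ or fewer of the inequalities $\kappa(\mathcal B,N_i)\le t_i$ have a common solution $\mathcal B$.
\begin{enumerate}
\item If the family is $(n+1)$-consistent, some basis satisfies $\kappa(\mathcal B,N_i)\le t_i^{\,C}$ for all $i$, where $C=C(n,\K)$. The number $n+1$ is optimal for $n\ge2$.
\item If $\K=\R$ and the family is $n^2$-consistent, some basis satisfies $\kappa(\mathcal B,N_i)\le 2n^2t_i$ for all $i$.
\item There is $c>0$ such that, for all large even $n$, some $\lfloor cn^2\rfloor$-consistent family on $\R^n$ admits no basis with $\kappa(\mathcal B,N_i)=O(t_i^{\,\gamma})$ for any $\gamma<2$.
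\end{enumerate}
\end{theorem}

Passing from $t_i$ to $t_i^{\,C}$ corresponds to dilating the balls. It lowers the Helly number from quadratic to linear.

\subsection*{Method and Related Work}

Transversals to dilated convex sets are a classical subject in Euclidean space; see \cite{Eck,LS}. Here we first reduce to families of bounded size by Auerbach's maximal determinant argument. We then pass to an ultrapower of $\K$, as Kramer and Tent \cite{KT} do in their study of asymptotic cones. Each radius defines its own valuation ring, so several buildings are present at once.

Seen from the smallest ball, the other balls define parabolic subgroups over a residue field. We show that a common torus of these subgroups lifts to a transversal flat. Together with the rank descent of \cite{Kl,Ts}, this gives the number $m+3$, since one place is taken by the smallest ball. That place is recovered from a property of extremal families of parabolic subgroups (Proposition~\ref{prop:extremal}). It forces any flat meeting the corresponding $m+2$ balls to pass near the smallest ball as well.

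\subsection*{Organization of the Paper}

Section~\ref{sec:review} restates the problem as a system of norm inequalities and bounds the size of the family. Section~\ref{sec:spherical} studies minimally incompatible families of parabolic subgroups. The main theorem is proved in Section~\ref{sec:proof}. Section~\ref{sec:number} treats optimality and toric principal bundles, and Section~\ref{sec:norms} proves Theorem~\ref{thm:norms}.

\section{Flats and Norm Inequalities: Review and First Reduction}
\label{sec:review}

We may assume that $G$ is adjoint, so that $G\subset\mathrm{SL}(\g)$. We write $gY$ for the adjoint action. Fix a maximal $\K$-split torus $S$, with centralizer $Z$, root system $\Phi$ and decomposition
\[
\g=\z\oplus\bigoplus_{\alpha\in\Phi}\g_\alpha .
\]
Choose a basis of weight vectors. Give $\g$ the corresponding maximum norm and $G(\K)$ the operator norm. Let $F_0$ be the flat of $S$, and fix $o\in F_0$. Finally, fix $H\in\Lie S$, the derivative of a cocharacter, with $\alpha(H)\ne0$ for all $\alpha\in\Phi$.

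We use the following standard facts; see \cite{BoT,BrT}. The symbol $\asymp$ means comparability up to constant factors.

\begin{itemize}
\item[(F1)] $G(\K)$ acts properly and cocompactly on $X$, and transitively on flats. The group $S(\K)$ acts cocompactly on $F_0$. By the Cartan decomposition, $1+d(o,go)\asymp1+\log\|g\|$.
\item[(F2)] If $U$ is the unipotent radical of a minimal parabolic subgroup containing $S$, then $G(\K)=\Omega\,U(\K)S(\K)$ for a compact set $\Omega$.
\item[(F3)] If $U$ is the unipotent radical of any parabolic subgroup containing $S$, then $u\mapsto uH-H$ is an isomorphism of $\K$-varieties $U\to\Lie U$.
\item[(F4)] The derived group of $Z$ is anisotropic, so $\z$ contains no nonzero nilpotent element of $\g$.
\end{itemize}

\begin{lem}
\label{lem:distance}
For $g\in G(\K)$,
\[
1+d(o,gF_0)\ \asymp\ 1+\log\inf_{s\in S(\K)}\|gs\|\ \asymp\ 1+\log^+\|gH\|.
\]
\end{lem}

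\begin{proof}
The first comparison follows from (F1). For the second, we have $\|gH\|=\|gsH\|\le\|gs\|\,\|H\|$. Conversely, by (F2) we can write $gs=cu$ with $c\in\Omega$ and $u\in U(\K)$. Then $uH=c^{-1}gH$, and by (F3) the entries of $u$ are fixed polynomials in the coordinates of $uH$.
\end{proof}

Given a ball $B(p_i,r_i)$, choose $x_i\in G(\K)$ with $x_io$ at bounded distance from $p_i$. By Lemma~\ref{lem:distance},
\[
1+d(p_i,gF_0)\asymp1+\log^+\|x_i^{-1}gH\|.
\]
Taking $\log t_i$ proportional to $r_i$, we see that Theorem~\ref{thm:main} is equivalent to the next statement. The equivalence also holds with any other number in place of $m+2$.

\begin{theorem}
\label{thm:algebraic}
There is a constant $C$ with the following property. Let $x_i\in G(\K)$ and $t_i\ge2$ for $i\in I$. Suppose that any $m+2$ or fewer of the inequalities
\[
\|x_i^{-1}gH\|\le t_i
\]
have a common solution $g\in G(\K)$. Then some $g\in G(\K)$ satisfies $\|x_i^{-1}gH\|\le t_i^{\,C}$ for all $i\in I$.
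\end{theorem}

\begin{lem}
\label{lem:selection}
Let $\{q_i\}$ be a finite family of norms on $\K^d$, each a positive multiple of the maximum of the absolute values of finitely many linear forms. There is a set $J$ of at most $d$ indices such that $q_i\le d\max_{j\in J}q_j$ for all $i$.
\end{lem}

\begin{proof}
List all the linear forms $\ell$ that occur, each with its multiplier $w(\ell)>0$. Choose $\ell_1,\dots,\ell_d$ in the list to maximize $|\det(\ell_1,\dots,\ell_d)|\prod_s w(\ell_s)$. Cramer's rule gives $w(\ell)|\ell|\le\sum_s w(\ell_s)|\ell_s|$ for every $\ell$ in the list.
\end{proof}

\begin{lem}
\label{lem:bounded}
It suffices to prove Theorem~\ref{thm:algebraic} for families with at most $d=\dim G$ members.
\end{lem}

\begin{proof}
Let $C_0$ be a constant for such families. For finite $I$, apply Lemma~\ref{lem:selection} to the norms $q_i(Y)=t_i^{-C_0}\|x_i^{-1}Y\|$ on $\g$. Some $g$ satisfies $q_j(gH)\le1$ for $j\in J$. Hence
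\[
\|x_i^{-1}gH\|\le d\,t_i^{\,C_0}\le t_i^{\,C_0+d}\qquad(i\in I).
\]
Now let $I$ be infinite, and fix one index. By Lemma~\ref{lem:distance}, the solutions of its inequality lie in a compact subset of $G(\K)$, up to right multiplication by $S(\K)$. All the inequalities are closed conditions invariant under this multiplication. The finite intersection property completes the proof.
\end{proof}

\section{Minimally Incompatible Families of Parabolic Subgroups}
\label{sec:spherical}

In this section $k$ is any field of characteristic zero, $G$ is a connected semisimple $k$-group of $k$-rank $m$, and $S$ is a maximal split torus. Parabolic subgroups are defined over $k$. A family of them is \emph{compatible} if its members contain a common maximal split torus of $G$. A finite family is \emph{minimally incompatible} if it is not compatible but all its proper subfamilies are.

The parabolic subgroups containing $S$ are the groups $P(\xi)$, $\xi\in X_*(S)\otimes\R\cong\R^m$, where $P(\xi)$ has roots $\{\alpha:\alpha(\xi)\ge0\}$. We use two more facts from \cite{BoT}. The maximal split tori of a connected linear $k$-group are conjugate under its $k$-points. If $P$ and $Q$ are parabolic, then $P\cap Q$ is connected and $(Q\cap P)R_u(Q)$ is parabolic.

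\subsection{Cosets in a unipotent group}

Let $U$ be the unipotent radical of a parabolic subgroup containing $S$. Let $\OO\supseteq k$ be a valuation ring; the case $\OO=k$ is allowed. Call a subgroup of $U(\OO)$ \emph{graded} if it has the form
\[
\exp\Big(\bigoplus_\alpha J_\alpha\otimes_k\g_\alpha\Big),
\]
where $\alpha$ runs over the roots of $U$ and each $J_\alpha$ is an ideal of $\OO$.

\begin{lem}
\label{lem:cosets}
If $U_1,\dots,U_s$ and $U'$ are graded subgroups, then
\[
\bigcap_j(U_jU')=\Big(\bigcap_jU_j\Big)U'.
\]
Consequently, finitely many pairwise intersecting left cosets of graded subgroups have a common point.
\end{lem}

\begin{proof}
Order the roots $\alpha_1,\alpha_2,\dots$ of $U$ by increasing values of a linear function that is positive on them. Put $U^{(l)}=\exp\bigoplus_{t\ge l}\OO\otimes\g_{\alpha_t}$. The $\alpha_l$-component of the logarithm is a homomorphism $\pi_l\colon U^{(l)}\to\OO\otimes\g_{\alpha_l}$ with kernel $U^{(l+1)}$.

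Suppose that $u\in U^{(l)}$ and $u=vw$ with $v\in U_j$, $w\in U'$. We can arrange that $v,w\in U^{(l)}$. Indeed, if both lie in $U^{(t)}$ with $t<l$, then $y=\pi_t(v)=-\pi_t(w)$ satisfies $\exp y\in U_j\cap U'$. We may therefore replace $v,w$ by $v\exp(-y)$ and $\exp(y)w$, which lie in $U^{(t+1)}$.

Now let $u\in U^{(l)}$ belong to every $U_jU'$. Write $J_j$ and $J'$ for the ideals of $U_j$ and $U'$ at $\alpha_l$. We have just shown that $\pi_l(u)\in(J_j+J')\otimes\g_{\alpha_l}$ for all $j$. The ideals of $\OO$ are totally ordered. Using the smallest $J_j$, we get $\pi_l(u)=y+y'$ with $\exp y\in\bigcap_jU_j$ and $\exp y'\in U'$. The element $\exp(-y)\,u\exp(-y')$ lies in $U^{(l+1)}$ and still belongs to every $U_jU'$. Descending induction on $l$ proves the identity.

For the last assertion, argue by induction on the number of cosets. After a translation, all but one of them are subgroups $U_j$. The remaining coset $uU'$ meets each $U_j$, so $u\in\bigcap_j(U_jU')$. By the identity, it meets $\bigcap_jU_j$.
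\end{proof}

The next lemma is a form of Tits's criterion for a set of chambers to lie in an apartment; compare \cite[Theorem~5.73]{AB}.

\begin{lem}
\label{lem:chamber}
Let $B$ be a minimal parabolic subgroup and $\{P_j\}$ a finite family of parabolic subgroups. If every triple $B,P_i,P_j$ is compatible, then the family $\{P_j\}$ is compatible.
\end{lem}

\begin{proof}
Take $S\subset B$ and $U=R_u(B)$. Each maximal split torus of $B$ is $uSu^{-1}$ for a unique $u\in U(k)$. If $u_jSu_j^{-1}\subset P_j$, then the elements $u$ with $uSu^{-1}\subset P_j$ form the coset $u_j\,(U\cap u_j^{-1}P_ju_j)(k)$. Apply Lemma~\ref{lem:cosets} with $\OO=k$.
\end{proof}

\subsection{Rank descent and the extremal case}

We now run the rank descent of \cite{Kl,Ts} without bundles, starting from an arbitrary parabolic subgroup.

\begin{lem}
\label{lem:descent}
Let $\{P_j\}_{j\in J}$ be minimally incompatible. Let $Q_0$ be a parabolic subgroup containing every maximal split torus that lies in all but one of the $P_j$. If a Levi factor of $Q_0$ has semisimple $k$-rank $\rho$, then $|J|\le\rho+2$.
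\end{lem}

\begin{proof}
For as long as possible, choose $j_t\in J$ such that
\[
Q_t=(Q_{t-1}\cap P_{j_t})R_u(Q_{t-1})
\]
is strictly smaller than $Q_{t-1}$. Each step lowers the semisimple rank of the Levi factor. The process therefore stops at some $Q=Q_e$ with $e\le\rho$. Then $(Q\cap P_j)R_u(Q)=Q$ for all $j\in J$. Fix a minimal parabolic subgroup $B\subset Q$.

Suppose that $|J|>e+2$, and let $i,j\in J$. Omit from $J$ one index different from $j_1,\dots,j_e,i,j$, and let $T$ be a maximal split torus common to the remaining members. Then $T\subset Q_0$, and by induction $T\subset Q$. Let $L$ be the Levi factor of $Q$ containing $T$. Comparing $T$-weights in $(Q\cap P_i)R_u(Q)=Q$ gives $L\subset P_i$. Likewise $L\subset P_j$. Since $B=(B\cap L)R_u(Q)$, the group $B\cap L$ contains a maximal split torus of $G$. So the triple $B,P_i,P_j$ is compatible. By Lemma~\ref{lem:chamber} the whole family is compatible, a contradiction.
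\end{proof}

\begin{prop}
\label{prop:extremal}
A minimally incompatible family $\{P_j\}_{j\in J}$ has at most $m+2$ members. Suppose that it has exactly $m+2$, and that $S\subset P_j$ for all $j$ in a subset $J'$ of size $m+1$. Then no root of $S$ is a root of every $P_j$, $j\in J'$.
\end{prop}

\begin{proof}
The first assertion is Lemma~\ref{lem:descent} with $Q_0=G$. For the second, write $P_j=P(\xi_j)$ for $j\in J'$. These are $m+1$ vectors in $\R^m$. Choose a minimal linearly dependent subset $A\subset J'$ and a relation
\[
\sum_{j\in A}c_j\xi_j=0,\qquad c_j\ne0 .
\]

\emph{Step 1: the $c_j$ have the same sign.} Otherwise, split $A=A_+\sqcup A_-$ according to sign and put
\[
\eta=\sum_{j\in A_+}c_j\xi_j=\sum_{j\in A_-}|c_j|\xi_j .
\]
By minimality of $A$ we have $\eta\ne0$. The algebra $\Lie P(\eta)$ contains both $\bigcap_{A_+}\Lie P_j$ and $\bigcap_{A_-}\Lie P_j$. A torus lying in all but one member of the family lies in all members indexed by $A_+$, or in all members indexed by $A_-$. In either case it lies in $P(\eta)$. Lemma~\ref{lem:descent} with $Q_0=P(\eta)$ gives $|J|\le m+1$, a contradiction.

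It follows that a root which is nonnegative on all $\xi_j$, $j\in A$, vanishes on all of them. Hence $\bigcap_A\Lie P_j=\Lie M$, where $M\supset S$ is the Levi subgroup whose roots are those vanishing on the span of these vectors.

\emph{Step 2: $A=J'$.} Suppose that $|A|\le m$, and fix $j_0\in A$. Let $\zeta$ be a generic positive combination of the $\xi_j$ with $j\in A\setminus\{j_0\}$. These vectors have the same span as those indexed by $A$. So $Q=P(\zeta)$ has Levi factor $M$. Let $\pi\colon Q\to M$ be the projection.

Choose a maximal split torus $T$ contained in all $P_j$ with $j\ne j_0$. Then $T\subset Q$, as in Step~1. The maximal split torus $\pi(T)$ lies in $M$, hence in $P_j$ for $j\in A$.

Let $j\in J\setminus A$. The set $A\cup\{j\}$ has at most $m+1$ elements, so $M\cap P_j$ contains a maximal split torus of $G$. Decomposing into weight spaces for that torus gives
\[
Q\cap P_j=(M\cap P_j)\ltimes(R_u(Q)\cap P_j).
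\]
Thus $\pi(T)\subset\pi(Q\cap P_j)\subset P_j$. The whole family contains $\pi(T)$, a contradiction.

By Step~2 the $\xi_j$, $j\in J'$, span $\R^m$. By Step~1, a root that is nonnegative on all of them would vanish on $\R^m$.
\end{proof}

\section{Helly's Theorem for Flat Transversals}
\label{sec:proof}

We return to the notation of Section~\ref{sec:review}.

\subsection{Passage to valuation rings}
\label{subsec:ultra}

Suppose that Theorem~\ref{thm:algebraic} fails. By Lemma~\ref{lem:bounded}, for each $\nu\in\mathbb N$ there is a family of $d$ pairs $(x_{i,\nu},t_{i,\nu})$, possibly with repetitions, that satisfies the hypothesis and violates the conclusion with exponent $\nu$.

Fix a nonprincipal ultrafilter on $\mathbb N$, and let $K$ be the ultrapower of $\K$. Its absolute value takes values in the ultrapower ${}^*\R$. The sequences define elements $x_i\in G(K)$ and $t_i\in{}^*\R$. Put
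\[
\OO_i=\{a\in K:|a|\le t_i^{\,l}\text{ for some }l\in\mathbb N\}.
\]
These are valuation rings of $K$ containing $\K$, and they are totally ordered by inclusion. Let $\mm_i$ be their maximal ideals. By Lemma~\ref{lem:distance}, applied to each term of a sequence, the following two descriptions define the same set:
\begin{equation}
\label{eq:F}
\FF_i=\{g\in G(K):x_i^{-1}gH\in\g(\OO_i)\}=x_iG(\OO_i)S(K).
\end{equation}
By hypothesis, any $m+2$ of the sets $\FF_i$ have a common point. A point common to all of them would solve the $\nu$-th system, for arbitrarily large $\nu$, with an exponent independent of $\nu$. It therefore suffices to prove that
\begin{equation}
\label{eq:goal}
\bigcap_i\FF_i\ne\varnothing .
\end{equation}

Number the indices from $0$ so that $\OO=\OO_0$ is the smallest ring, and translate so that $x_0=1$. Let $\mm=\mm_0$ and $k=\OO/\mm$. Then $\mm_i\subset\mm$ for all $i$, and the elements of $\mm$ are infinitesimal. A bar denotes reduction modulo $\mm$.

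The ring $\OO$ is henselian. Indeed, according to the type of $\K$, it is a valuation ring of an algebraically closed field, a convex subring of a real closed field, or a coarsening of a henselian valuation ring. As the residue characteristic is zero, a maximal subfield of $\OO$ containing $\K$ maps isomorphically onto $k$. We use it to view
\[
\K\subset k\subset\OO\subset K .
\]
The rank of $G$ does not increase in the elementary extension $K/\K$. So $S$ is still a maximal split torus over $k$, and Section~\ref{sec:spherical} applies to $G_k$ with the same $m$ and $\Phi$.

For $i\ge1$ put
\[
\GG_i=G(\OO)\cap\FF_i,\qquad\Gamma_i=x_iG(\OO_i)x_i^{-1}.
\]
The set $\FF_i$ is invariant under $\Gamma_i$ on the left, and under $S(K)$ and $N_G(S)(k)$ on the right. Since $\FF_0=G(\OO)S(K)$, we have:
\begin{equation}
\label{eq:pointed}
\text{any $m+1$ of the sets $\GG_i$ have a common point.}
\end{equation}
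We are free to translate all the $x_i$ on the left by one element of $G(\OO)$, since this preserves $\FF_0$.

\subsection{The residual parabolic subgroups}

\begin{lem}
\label{lem:residual}
The image of $\g(\OO)\cap x_i\g(\OO_i)$ in $\g(k)$ is the Lie algebra of a parabolic subgroup $P_i\subset G_k$. If $g\in\GG_i$, then $\bar gS\bar g^{-1}\subset P_i$.

If $1\in\GG_i$, then $x_iG(\OO_i)=a_iG(\OO_i)$ for some $a_i\in S(K)$. In this case $P_i$ is defined over $\K$, its roots are those $\alpha$ with $\alpha(a_i)\notin\mm_i$, and $P_i(\OO)\subset\Gamma_i$.
\end{lem}

\begin{proof}
The set $\GG_i$ is nonempty, so after a translation it suffices to treat the case $1\in\GG_i$. The existence of $a_i$ follows from \eqref{eq:F}. We have
\begin{equation}
\label{eq:lattice}
x_i\g(\OO_i)=\z(\OO_i)\oplus\bigoplus_{\alpha}\alpha(a_i)\,\g_\alpha(\OO_i).
\end{equation}
Let $\Psi=\{\alpha:\alpha(a_i)^{-1}\in\OO_i\}$. This set is closed under addition in $\Phi$ and contains at least one of $\pm\alpha$ for each root $\alpha$. It is therefore the set of roots of a parabolic subgroup $P\supset S$. If $\alpha\in\Psi$, then $\alpha(a_i)\OO_i\supset\OO$. Otherwise $\alpha(a_i)\OO_i\subset\mm_i\subset\mm$. So the image in question is $\Lie P$.

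An element of $P(\OO)$ can have a nonzero matrix entry from weight $\beta$ to weight $\gamma$ only if $\gamma-\beta$ is a sum of elements of $\Psi$. Conjugation by $a_i^{-1}$ multiplies this entry by $(\gamma-\beta)(a_i)^{-1}\in\OO_i$. Hence $P(\OO)\subset\Gamma_i$.
\end{proof}

\begin{prop}
\label{prop:residual}
The family $\{P_i\}_{i\ge1}$ is compatible.
\end{prop}

\begin{proof}
Otherwise, let $J$ index a minimally incompatible subfamily. By \eqref{eq:pointed} and Lemma~\ref{lem:residual}, $|J|\ge m+2$. By Proposition~\ref{prop:extremal}, $|J|=m+2$.

Choose $J'\subset J$ of size $m+1$, and translate so that $1\in\GG_j$ for all $j\in J'$. By Proposition~\ref{prop:extremal} and Lemma~\ref{lem:residual}, for each root $\alpha$ there is $j\in J'$ with $\alpha(a_j)\in\mm_j$.

Now use the hypothesis for the $m+2$ indices in $J$, which do not include $0$. It gives $g\in\bigcap_{j\in J}\FF_j$. By \eqref{eq:F} and \eqref{eq:lattice}, every root component of $gH$ has its coordinates in $\mm$.

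We claim that $gH\in\g(\OO)$. If not, let $y$ be a coordinate of $gH$ of largest absolute value. Then $y^{-1}\in\mm$. The vector $y^{-1}gH$ has norm one and infinitesimal root components. Since $\K$ is locally compact, this vector has a standard part $Y$, which is a nonzero element of $\z$. The operator $\operatorname{ad}(y^{-1}gH)$ has the same characteristic polynomial as $y^{-1}\operatorname{ad}H$. Thus $\operatorname{ad}Y$ is nilpotent, contrary to (F4). This proves the claim.

So $g\in\FF_0$. After right multiplication by an element of $S(K)$, it lies in $\bigcap_{j\in J}\GG_j$. By Lemma~\ref{lem:residual}, the subfamily indexed by $J$ is compatible, a contradiction.
\end{proof}

\subsection{Lifting a common torus}

Let $\II$ be the kernel of $G(\OO)\to G(k)$. We need a version of the Iwahori factorization of \cite{BrT} that involves two valuation rings.

\begin{lem}
\label{lem:factor}
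Let $P\supset S$ be a parabolic subgroup, and let $U$ be the unipotent radical of the opposite parabolic subgroup containing $S$. Every $g\in\II$ is a product $g=up$ with $u\in\II\cap U(K)$ and $p\in\II\cap P(K)$. If moreover $g\in bG(\OO_j)b^{-1}$ for some $b\in S(K)$, then $u$ and $p$ also lie in $bG(\OO_j)b^{-1}$.
\end{lem}

\begin{proof}
Let $f(g)$ be the principal minor of $g$ corresponding to the subspace $\Lie R_u(P)$. Multiplication is an isomorphism of $\K$-varieties from $U\times P$ onto the big cell $\{f\ne0\}$. For $g\in\II$ we have $f(g)\in1+\mm$. So $g$ is an $\OO$-point of the big cell, and its two factors reduce to the identity.

Next, $f(b^{-1}gb)=f(g)$ is a unit of $\OO$, hence of $\OO_j$. If $b^{-1}gb\in G(\OO_j)$, it is therefore an $\OO_j$-point of the big cell. Its factors are $b^{-1}ub$ and $b^{-1}pb$.
\end{proof}

\begin{lem}
\label{lem:subgroup}
If $1\in\GG_i$, then $\II\cap\GG_i=\II\cap\Gamma_i$.
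\end{lem}

\begin{proof}
The inclusion $\supset$ is clear. Let $g\in\II\cap\GG_i$. Applying Lemma~\ref{lem:factor} to $g^{-1}$ with $P=P_i$, write $g=pu$. By Lemma~\ref{lem:residual} we have $p\in\Gamma_i$, so $u\in\FF_i$. This says that $(a_i^{-1}ua_i)H\in\g(\OO_i)$. By (F3), $a_i^{-1}ua_i\in U(\OO_i)$. Hence $u\in\Gamma_i$.
\end{proof}

\begin{prop}
\label{prop:lifting}
Suppose that the $P_i$ are compatible and that the sets $\GG_i$ intersect pairwise. Then the sets $\GG_i$ have a common point.
\end{prop}

\begin{proof}
After a translation by an element of $G(k)\subset G(\OO)$, we may assume that $S\subset P_i$ for all $i$.

\emph{Step 1: the sets $\II\cap\GG_i$ intersect pairwise.} Let $g\in\GG_i\cap\GG_j$, and put $D=\bar g^{-1}(P_i\cap P_j)\bar g$. Both $S$ and $\bar g^{-1}S\bar g$ are maximal split tori of $D$. So there is $h\in D(k)$ such that $n=\bar gh$ normalizes $S$. Apply Lemma~\ref{lem:residual} to the translated points $g^{-1}x_i$ and $g^{-1}x_j$. It gives $h\in g^{-1}(\Gamma_i\cap\Gamma_j)g$, so $gh\in\GG_i\cap\GG_j$. Then $ghn^{-1}\in\II\cap\GG_i\cap\GG_j$.

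\emph{Step 2: induction.} Suppose that the sets $\II\cap\GG_j$, $1\le j<i$, have a common point. Translating by an element of $\II$, we may take this point to be $1$; the conclusion of Step~1 is unaffected. By Lemma~\ref{lem:subgroup}, these sets are then the groups
\[
R_j=\II\cap a_jG(\OO_j)a_j^{-1},\qquad a_j\in S(K).
\]
Choose $g\in\II\cap\GG_i$. Applying the same lemma to $g^{-1}x_i$ gives
\[
\II\cap\GG_i=gR,\qquad R=\II\cap aG(\OO_i)a^{-1},\quad a\in S(K).
\]
Let $P\supset S$ be the parabolic subgroup attached to $g^{-1}x_i$ by Lemma~\ref{lem:residual}, and let $U$ be as in Lemma~\ref{lem:factor}. Since $\II\cap P(K)\subset R$, we can write $gR=uR$ with $u\in\II\cap U(K)$.

Put $U_j=R_j\cap U(K)$ and $U'=R\cap U(K)$. The exponential map of $U$ is an $S$-equivariant isomorphism of $\K$-varieties. So $U_j$ and $U'$ are graded subgroups of $U(\OO)$, with ideals $\mm\cap\alpha(a_j)\OO_j$ and $\mm\cap\alpha(a)\OO_i$ respectively.

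By Step~1, the coset $uR$ contains an element of $R_j$. By Lemma~\ref{lem:factor}, this element is $u_jp_j$ with $u_j\in U_j$ and $p_j\in\II\cap P(K)\subset R$. Thus $u_j\in uR$, which means that $u\in U_jU'$. This holds for all $j<i$. Lemma~\ref{lem:cosets} gives $u\in(\bigcap_jU_j)U'$. So $uR$ meets $\bigcap_{j<i}R_j$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:algebraic} and~\ref{thm:main}]
Since $m+1\ge2$, the sets $\GG_i$ intersect pairwise by \eqref{eq:pointed}. The $P_i$ are compatible by Proposition~\ref{prop:residual}. Proposition~\ref{prop:lifting} gives a point of $G(\OO)\subset\FF_0$ that lies in all the other $\FF_i$. This is \eqref{eq:goal}.
\end{proof}

\section{The Transversal Helly Number and Toric $G$-bundles}
\label{sec:number}

\begin{definition}
The \emph{transversal Helly number} $h_{\mathrm{tr}}(X)$ is the least integer that can replace $m+2$ in Theorem~\ref{thm:main}, for some value of $C$. We write $h(G)$ for the largest size of a minimally incompatible family of parabolic $\K$-subgroups. For $\K=\mathbb C$ this is the Helly number of \cite{HK,Ts}.
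\end{definition}

\begin{cor}
\label{cor:parabolics}
There is a constant $C$ with the following property. Let $\{P_j\}$ be any family of parabolic $\K$-subgroups, and let $t\ge2$. Suppose that each subfamily of at most $h_{\mathrm{tr}}(X)$ members contains a torus $gSg^{-1}$ with $\|g\|\le t$. Then the whole family contains a torus $gSg^{-1}$ with $\|g\|\le t^C$.
\end{cor}

\begin{proof}
By (F2), we can write $P_j=c_jP(\lambda_j)c_j^{-1}$, where $c_j\in\Omega$ and $\lambda_j$ is a cocharacter of $S$. Fix $\varpi\in\K^\times$ with $|\varpi|<1$, and put
\[
x_{j,\nu}=c_j\lambda_j(\varpi)^{-\nu}\qquad(\nu\ge0).
\]
If $Y\in\Lie P_j$, then $\|x_{j,\nu}^{-1}Y\|\le c\|Y\|$ for a constant $c$ depending only on $\Omega$. Otherwise these norms are unbounded in $\nu$.

Apply Theorem~\ref{thm:algebraic}, with $h_{\mathrm{tr}}(X)$ in place of $m+2$, to all the points $x_{j,\nu}$. Take the same tolerance for each, a constant multiple of $t$. We obtain $g$ with $gH\in\Lie P_j$ for all $j$. Taking $\nu=0$ shows that $\|gH\|$ is bounded by a fixed power of $t$. By Lemma~\ref{lem:distance}, the same may be assumed of $\|g\|$.

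The one-dimensional split torus tangent to $gH$ lies in $P_j$, hence in a maximal split torus of $P_j$. That torus centralizes $gH$. It therefore lies in $gZg^{-1}$ and equals $gSg^{-1}$.
\end{proof}

\begin{cor}
\label{cor:number}
Let $m_0$ be the largest rank of an irreducible factor of $X$. Then
\[
h(G)\le h_{\mathrm{tr}}(X)\le m_0+2 .
\]
In particular, $h_{\mathrm{tr}}(X)=m+2$ for $G=\mathrm{PGL}_{m+1}$ over any $\K$, and for complex $G$ of type $B_m$, $C_m$, $G_2$, $F_4$, $E_7$ or $E_8$.
\end{cor}

\begin{proof}
The lower bound is Corollary~\ref{cor:parabolics} applied to finite families. For the upper bound, the flats of a product are products of flats. So we project the balls to each factor and apply Theorem~\ref{thm:main} there.

The stabilizers of $m+2$ lines in general position in $\K^{m+1}$ are minimally incompatible. For the listed complex groups, $h(G)=m+2$ by \cite[Corollary~4.5]{Ts}.
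\end{proof}

\begin{rmk}
Let $\K=\mathbb C$, and let $\Sigma$ be a smooth fan in which any $m+2$ or fewer rays lie in a cone, such as the fan of $\mathbb P^n$ for $n\ge m+2$. For a framed toric principal $G$-bundle on $X_\Sigma$, the ray parabolics of each cone $\sigma$ contain a maximal torus $g_\sigma Sg_\sigma^{-1}$ \cite{KM}. The bundle splits equivariantly exactly when all its ray parabolics share a maximal torus \cite[Proposition~5.1]{Ts}. Corollary~\ref{cor:parabolics} produces such a torus $gSg^{-1}$ with
\[
\|g\|\le\big(2\max_\sigma\|g_\sigma\|\big)^C .
\]
The exponent depends on neither the fan nor the bundle.
\end{rmk}

\section{Interpretation in Terms of Norms}
\label{sec:norms}

\begin{proof}[Proof of Theorem~\ref{thm:norms}]
(1) Let $n\ge2$ and $G=\mathrm{PGL}_n$, so that $m+2=n+1$. Every norm $N$ on $\K^n$ is within a bounded factor of a norm $v\mapsto|x^{-1}v|$, where $|\cdot|$ is the maximum norm and $x\in\mathrm{GL}_n(\K)$. View $H$ as a diagonal matrix with distinct entries.

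Let $\mathcal B$ consist of the columns of $g$. The matrix $gHg^{-1}$ is a fixed linear combination of the coordinate projections of $\mathcal B$. Conversely, these projections are fixed polynomials in $gHg^{-1}$. Hence
\[
1+\log\kappa(\mathcal B,N)\asymp1+\log^+\|x^{-1}gH\| .
\]
The assertion is therefore equivalent to Theorem~\ref{thm:algebraic}, and its optimality follows from Corollary~\ref{cor:number}.

(2) Suppose first that $I$ is finite. On $\operatorname{End}(\R^n)$, divide the operator norm of $N_i$ by $t_i$, and approximate the result within a factor $2$ by a polyhedral norm. Lemma~\ref{lem:selection} gives a set $J$ of at most $n^2$ indices. A basis solving the inequalities indexed by $J$ has $\kappa(\mathcal B,N_i)\le2n^2t_i$ for all $i$. The case of infinite $I$ follows because the systems of coordinate projections with a given norm bound form a compact set.

(3) Let $n=2p$, and write vectors as $(a,b)\in\R^p\oplus\R^p$. We use two kinds of norms. The constant $t_0\ge2$ is chosen at the end.

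\emph{Subspace conditions.} For a subspace $W$, take the norms $\max\{|v|,\,T\operatorname{dist}(v,W)\}$ for all $T\ge1$, each with tolerance $t_0$. If $W$ is spanned by part of $\mathcal B$, then $\kappa\le\kappa(\mathcal B,|\cdot|)$ for all these norms. Otherwise $\kappa$ is unbounded in $T$.

Impose this condition for the lines $\R(e_i,0)$ and for the subspaces $\R^p\oplus\R e_j$. Up to scaling and order, the admissible bases are then
\[
\mathcal B_u=\{(e_i,0)\}_i\cup\{(ue_j,e_j)\}_j ,
\]
where $u$ is a $p\times p$ matrix. Their coordinate projections send $(a,b)$ to $((a-ub)_le_l,0)$ and to $b_l(ue_l,e_l)$. Put $v_{ij}=(-1)^{i+j}u_{ij}$. We can also prescribe a single entry $u_{ij}=w$, by using the subspace spanned by $(we_i,e_j)$ and the vectors $(e_l,0)$ with $l\ne i$.

\emph{Block conditions.} Consider the block of $u$ in rows $i,i+1$ and columns $j,j+1$. Put $\beta=e_j+e_{j+1}$. For all $T\ge1$, take the norm
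\[
N_T(a,b)=\max\big\{|a|,\ T|a_i+a_{i+1}|,\ |b|/T,\ \operatorname{dist}(b,\R\beta)\big\}
\]
with tolerance $t_0T$. We have $N_T\le2T|\cdot|$ and $N_T(0,T\beta)=1$. A vector with $N_T\le1$ is the sum of a vector of maximum norm at most $1$ and a vector $(0,s\beta)$ with $|s|\le2T$.

The projections of $(0,T\beta)$ have $N_T$-norm $O(T)$ for fixed $u$, except for the terms
\[
T^2|u_{l,j}+u_{l,j+1}|\quad(l=i,i+1),\qquad T^2|u_{i,l}+u_{i+1,l}|\quad(l=j,j+1).
\]
So $\kappa(\mathcal B_u,N_T)=O(T)$ if $v$ is constant on the block. Otherwise $\kappa(\mathcal B_u,N_T)$ has order $T^2$.

\emph{The family.} Place blocks along a snake in the $p\times p$ array. The snake consists of horizontal strips of height two, separated by single rows and joined alternately at their right and left ends. Its first and last cells are connected by a chain of overlapping blocks. For some absolute $c>0$ and all large $p$, every such chain has more than $cn^2$ blocks. Impose the conditions of all blocks in the snake. Prescribe $v=0$ in the first cell and $v=1$ in the last.

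A basis with $\kappa=O(t^\gamma)$ throughout the family, where $\gamma<2$, would be some $\mathcal B_u$ with $v$ constant along the snake. This contradicts the two prescribed values.

On the other hand, a subfamily of at most $cn^2$ norms involves too few blocks to connect the two ends. Set $v=1$ on the last cell and on the cells that these blocks connect to it, and set $v=0$ elsewhere. Only finitely many matrices $u$ arise in this way. For $t_0$ large enough, each such $\mathcal B_u$ satisfies all the inequalities of its subfamily.
\end{proof}

\end{document}
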